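# Comparing dihomotopy and dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact space is associated with every finite globular complex admitting a clock, hence with every finite higher dimensional automaton. It consists of the execution paths which, at each end, either run forever or stop at a state with non-contractible branching or merging space. It is proved that two such complexes have the same dihomotopy type, for the subdivisions reflecting the causal order, if and only if these spaces are homotopy equivalent through maps respecting the direction of time and concatenation. Loops are allowed. As applications, dihomotopy contains the conjugacy problem for irreducible shifts of finite type, and cubical subdivision can change the dihomotopy type.

# Part I. Introduction

## 1. Outline of the paper

Gaucher proved in [2] that globular complexes and flows have the same S-homotopy types. The equivalence wanted in concurrency, dihomotopy, also includes T-homotopy, which adds states by refining the observation. Its generators are inclusions of finite bounded posets [4, 5]. The order-reflecting inclusions are exactly those which preserve the spaces of execution paths [9]. Let **Dih** be the category obtained from flows by inverting the resulting refinements and the weak S-homotopy equivalences.

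The basic problem is to recognize when two automata become isomorphic in **Dih**. The classical invariants are the underlying homotopy type and the branching and merging homologies. There is a Whitehead theorem for indefinitely divisible flows [5], and globular subdivisions are dihomotopy equivalences [8]. To my knowledge, no complete invariant has been published. This paper gives one for all finite automata.

Call a state *critical* if its branching space or its merging space is not contractible. A *clock* on a globular complex $X$ is a continuous map from $|X|$ to a circle whose lifts along execution paths are strictly increasing. The *execution space* $E(X)$ consists of the paths, with a marked instant, whose ends are infinite or critical. Its morphisms preserve concatenation and the direction of time, but not speed.

**Main Theorem.** *Two finite globular complexes $X$ and $Y$ with clocks have isomorphic flows in* **Dih** *if and only if $E(X)$ and $E(Y)$ are homotopy equivalent as execution spaces.*

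The flow of a finite precubical set comes from such a complex, the clock counting the actions. When $X$ has no loop, $E(X)$ only records paths between critical states. When $X$ has no critical state, $E(X)$ is a compact dynamical system, and the theorem is a homotopical analogue, in all dimensions, of the theorems of Williams [18] and Parry–Sullivan [14].

Part II proves that $E(X)$ is an invariant. Part III presents flows by posets and studies their refinements. Part IV approximates morphisms of execution spaces by combinatorial maps, which proves that the invariant is complete. Part V gives the two applications.

Several ideas come from elsewhere. Splittings and block presentations are due to Williams [18, 12]. The removal of points with contractible links and the mapping cylinder of posets come from finite spaces [1]. Links of vertices are used to study directed paths in [16]. Shadowing up to homotopy appears, for hyperbolic maps, in [10].

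## 2. Warning

The definition in [4, 5] also allows inclusions such as $\{0<a,b<1\}\subset\{0<a<b<1\}$, which create a path between unrelated states. They are excluded here, and nothing is claimed about the coarser relation that they generate. Having the same dihomotopy type always means being isomorphic in **Dih**. Infinite complexes and complexes without a clock may occur inside a zigzag, but they are not classified.

# Part II. The execution space of a globular complex

## 1. Introduction

Section 2 fixes the notation. The execution space is defined in Section 3, and its invariance is proved in Section 4.

## 2. Flows, posets and links

Spaces are compactly generated. The cells of a globular complex are always globes of disks, and the complex is *finite* if it has finitely many states and cells. "Weak equivalence" means weak S-homotopy equivalence.

We use the following results of [2]; see also [7]. The functor $cat$ preserves cell attachments and is onto on sets of morphisms. It induces an equivalence from globular complexes modulo S-homotopy to $\mathbf{Ho}(\mathbf{Flow})$.

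Let $S$ be a simplicial complex whose simplices are totally ordered, compatibly with faces. A *weighted path* is a sequence of at least two vertices with weights in $[0,1]$. It begins and ends with weight $1$, and the vertices from one of weight $1$ to the next form a simplex. Vertices of weight $0$ are erased.

These are the execution paths of a flow $\mathfrak c(S)$, with one cell $\mathrm{Glob}([0,1]^{k-1})$ for each $k$-simplex, $k\ge1$. The functor $\mathfrak c$ extends by colimits to semisimplicial sets and takes inclusions to cofibrations. With identities added, it is the realization of the rigidification functor of [13]. If the edges have positive lengths, additive on triangles, then crossing the cells at unit speed defines a globular complex $S^{gl}$ with $cat(S^{gl})=\mathfrak c(S)$.

A poset $P$ is identified with its order complex, $|P|$ is its realization, and $\star$ denotes the ordinal sum. The flow $\mathfrak c(P)$ is the chain replacement of [9].

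**Definition II.1.** A *generating subdivision* is a map $\mathfrak c(P)\to\mathfrak c(Q)$, where $Q$ is a finite poset with distinct bottom and top elements and $P$ is an induced subposet containing both. The category **Dih** is the localization of $\mathbf{Ho}(\mathbf{Flow})$ at the transfinite compositions of pushouts of these maps.

By left properness [6], it is enough to consider compositions with cofibrant source.

For a cofibrant flow, the *branching space* $\mathbb P^-_\alpha$ is the space of paths starting at $\alpha$, modulo $\gamma\sim\gamma*\gamma'$. The *merging space* $\mathbb P^+_\alpha$ is dual. A state is *regular* if both are contractible, and *critical* otherwise.

In $\mathfrak c(S)$, the branching space at $v$ is the *upper link*, formed by the simplices $\sigma$ with $v\star\sigma\in S$. The homeomorphism sends a path $v,v_1,v_2,\dots$ with weights $w_i$ to $\sum_i w_i\prod_{j<i}(1-w_j)\,v_i$. Dually, the merging space is the *lower link*. The functors $\mathbb P^\pm$ are left Quillen [3], which gives the following fact.

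**Lemma II.2.** *Suppose that $S\subset S'$ induces homotopy equivalences on both links of every vertex of $S$. Then a homotopy pushout of $\mathfrak c(S)\to\mathfrak c(S')$ preserves the branching and merging spaces of the old states. Those of a new state are its links in $S'$.*

This applies to generating subdivisions, whose new states are regular (compare [4]).

## 3. Definition of the execution space

Let $X$ be a finite globular complex with a clock.

**Definition II.3.** A *complete path* is a map $\gamma:I\to|X|$, where $I$ is a closed interval, possibly unbounded or reduced to a point. It is a locally finite concatenation of execution paths, it has unit speed for the clock, and its finite ends are critical states. The *execution space* $E(X)$ is the set of complete paths with $0\in I$. For $t\in I$, put $\gamma_t=\gamma(t+-)$.

Convergence means convergence of the ends of $I$ in $[-\infty,\infty]$ and locally uniform convergence of the paths extended by constants. The space $E(X)$ is metrizable. It is compact by a diagonal argument, since a complete path runs through a sequence of closed cells, chosen from finitely many, each of positive length.

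**Definition II.4.** A *morphism* $f:E(X)\to E(Y)$ is a continuous map with two properties.

1. For each $\gamma$ there is an increasing homeomorphism $h$ from its domain onto that of $f(\gamma)$, with $h(0)=0$ and $f(\gamma_t)=f(\gamma)_{h(t)}$.
2. If $\gamma$ is cut at a critical state at time $t$, then the images of the two pieces are the pieces of $f(\gamma)$ cut at $h(t)$, with the same $h$.

Homotopies are continuous families of morphisms.

## 4. Invariance of the execution space

**Theorem II.5.** *Let $X,Y$ be finite globular complexes with clocks. If they are isomorphic in* **Dih***, then $E(X)\simeq E(Y)$. A morphism $X\to Y$ which is invertible in* **Dih** *preserves critical states and induces such an equivalence.*

*Proof.* Let $Z$ be any globular complex. An *$X$-family in $Z$* is a continuous map $g:E(X)\to|Z|$ such that:

- constant paths go to states;
- $g(\gamma)$ is unchanged when $\gamma$ is prolonged by concatenation;
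- $t\mapsto g(\gamma_t)$ is a locally finite concatenation of execution paths, with infinitely many factors towards each infinite end.

Evaluation at $0$ identifies the morphisms $E(X)\to E(Y)$ with the $X$-families in $Y$ which preserve critical states. The inverse reparametrizes by the clock of $Y$. It is continuous because, by compactness, this clock advances by at least a fixed amount along every unit segment.

Consider a homotopy class of families $g$, together with homotopy classes of maps $\mathbb P^\pm_cX\to\mathbb P^\pm_{g(c)}Z$ for every critical state $c$. Add a base point to the set of such data. Identify with it every datum for which, at some $c$, both maps factor up to homotopy through a point. The resulting pointed set $\Psi_X(Z)$ is functorial in $Z$ and invariant under S-homotopy. We claim that $\Psi_X$ factors through **Dih**.

By compactness, $\Psi_X$ commutes with transfinite compositions of cell attachments. So consider one pushout $Z'=Z\cup_{P^{gl}}Q^{gl}$ along a generating subdivision, the lengths coming from a height function on $Q$. By Lemma II.2, it suffices to deform into $Z$ the families which send critical states to $Z^0$. The deformation must fix families in $Z$ and work with a parameter.

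Let $w$ be a weighted path of $Q$ with ends in $P$. Write $\Phi(w,h)\in|Z'|$ for its point at height $h$. Let $w^s$ be obtained by multiplying the weights outside $P$ by $s\in[0,1]$. Since $P$ is an induced subposet, $w^0$ is a path of $P$. This operation fixes the paths of $P$ and commutes with concatenation at states of $P$.

Each excursion of $t\mapsto g(\gamma_t)$ outside $|Z|$ is bounded, since $Q$ has no loop. It has the form $\Phi(w,h(t))$ for a unique $w$ and an increasing homeomorphism $h$. Replace it by $\Phi(w^s,h(t))$.

To check continuity, let $\gamma^i\to\gamma$. Since $|Z|$ is closed, we may suppose that $0$ lies in an excursion $[a_i,b_i]$ of $\gamma^i$, with data $w_i,h_i$. Along a subsequence, $w_i,a_i,b_i$ converge and, by Helly's theorem, $h_i$ converges pointwise. Thus $g(\gamma_t)=\Phi(w,h(t))$ between the limits $a$ and $b$.

If $b$ were infinite, $g(\gamma_t)$ would converge as $t\to\infty$. This is impossible: the image of $g$ meets finitely many cells, and the paths crossing them have diameters bounded below. So $b$, and likewise $a$, is finite. The function $h$ has no jump, since $g$ is uniformly continuous and $\Phi(w,-)$ is nowhere locally constant. The limit segment therefore runs through $\Phi(w,-)$. Its deformation is $\Phi(w^s,h(t))$, which is the limit of the deformations. The claim follows.

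The data other than the base point preserve critical states, so they can be composed. The sets $\Psi_X(Y)$ are thus the morphisms of a category with zero maps, whose identities are not zero. An isomorphism in **Dih** gives an isomorphism $\Psi_{(-)}(X)\cong\Psi_{(-)}(Y)$. By the Yoneda lemma it comes from mutually inverse non-zero morphisms. These give the required homotopy equivalence. ∎

## 5. Conclusion

One half of the Main Theorem is proved. The converse needs finite models that can be refined at will.

# Part III. Presenting a flow by posets

## 1. Introduction

After a criterion for removing a state, this part introduces presentations, their maps and their splittings. Section 6 shows that every finite complex with a clock has a presentation.

## 2. Removing a regular state

A map of flows is *universal* if all its homotopy pushouts are invertible in **Dih**. Universal maps are stable under composition and homotopy pushout. If $g$ and $gf$ are universal, so is $f$. Properties of an inclusion of simplicial complexes refer to its image by $\mathfrak c$.

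Write $j(K,L)$ for the inclusion $K\star L\subset K\star y\star L$. For any poset $Q$, the inclusion $Q-y\subset Q$ is a pushout of $j(Q_{<y},Q_{>y})$.

**Proposition III.1.** *If $K$ and $L$ are finite contractible posets, then $j(K,L)$ is universal.*

*Proof.* Let $\mathcal L$ be a class of finite posets, closed under $L\mapsto B\star L$. Call $K$ *good* if $j(K,L)$ is universal for all $L\in\mathcal L$. We prove that if the posets with a bottom are good, then all contractible posets are. Apply this to the class of posets with a top, and then apply the dual statement to the class of contractible posets. This gives the proposition.

(a) Call $K'\subset K$ *cofinal* if every $K'_{\ge k}$ is contractible. It is then right anodyne, so
$$(K\star L)\cup(K'\star y\star L)\subset K\star y\star L$$
is inner anodyne, hence a weak equivalence [13, 4.1.3.1, 4.1.1.3, 2.1.2.3, 2.2.5.1]. Thus $K$ is good if $K'$ is. In particular, posets with a top are good.

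(b) If $K$ and $K_{<z}$ are good, then so is $K-z$. Indeed, inserting $z$ in $(K-z)\star L$ and in $(K-z)\star y\star L$ gives universal maps, and we can cancel.

(c) Let $K=K_1\cup K_2$, where $K_1$, $K_2$ and $K_0=K_1\cap K_2$ are good down-sets. Insert $p_1$ above $K_1$ and $p_2$ above $K_2$. Then insert $p_0$ above $K_0$ and below $p_1,p_2$. The three new points form a cofinal subposet with a bottom. So $K$ is good by (a) and (b). By induction on the number of simplices, the face poset of a collapsible complex is good.

(d) Let $K$ be contractible. Then $K\to\mathrm{Ex}^\infty K$ extends over the cone on $K$ [11]. So, for some $r\ge1$, the last vertex map $B=\mathrm{sd}^rK\to K$ extends to a monotone map $\varphi:A\to K$, where $A=\mathrm{sd}^r(K\star *)$. Barycentric subdivision preserves collapsibility [17], so $A$ is good.

Order $D=K\sqcup A$ by putting $k<a$ if $k\le\varphi(a)$. The down-set $B$ of $A$ is cofinal in $K\sqcup B$. For one subdivision this is seen by intersecting chains with $K_{\ge k}$, and cofinal maps compose. Put
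$$S_0=D\star L,\quad S_1=S_0\cup(B\star y\star L),\quad S_2=S_0\cup(A\star y\star L),\quad S_3=D\star y\star L.$$
By (a), $S_1$ is weakly equivalent to the poset $S_1'=S_0\cup((K\sqcup B)\star y\star L)$.

Insert the elements $a\in A$ in decreasing order. The set below $a$ is then $K_{\le\varphi(a)}$, which is good. Hence $K\star L\subset S_0$ is universal, and so are the inclusions of $K\star y\star L$ in $S_1'$ and $S_3$.

Push everything out along a map defined on $\mathfrak c(K\star L)$. Both $S_0\to S_2$ and $S_1\to S_3$ become invertible in **Dih**. By the two-out-of-six property of isomorphisms, so does $S_0\to S_3$, and therefore so does $j(K,L)$. ∎

**Lemma III.2.** *Let $z$ be a vertex of $S$ whose lower and upper links are posets $K$ and $L$.*

1. *The inclusion $S\subset\bar S=S\cup_{\mathrm{star}(z)}(K\star z\star L)$, called completing the star, is a weak equivalence.*
2. *If $z$ is regular, the inclusion in $\mathfrak c(S)$ of its restriction to the other states is universal. It preserves the homotopy branching and merging spaces.*

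*Proof.* In the star, raising the weight of $z$ to $1$ shows that the spaces of paths from $K$ to $L$ are contractible. The other path spaces are those of $K\star z\star L$. This proves (1).

In $\bar S$, lowering the weight of $z$ to $0$ deforms the restriction onto $\mathfrak c(\bar S-z)$. The inclusion $\bar S-z\subset\bar S$ is a pushout of $j(K,L)$. Apply Proposition III.1 and Lemma II.2. ∎

## 3. Presentations

**Definition III.3.** A *presentation* $S$ of period $n\ge8$ consists of a finite poset $P$, a finite set $C$ of *marked* vertices, a *phase* map $P\sqcup C\to\mathbb Z/n$ and a relation $R$ on $P\sqcup C$. They satisfy the following conditions, where $p,p',q,q'\in P$ and $c\in C$.

1. Comparable elements have the same phase. If $pRy$, the phase increases by $1$. If $cRy$, then $y\in P$ has the phase of $c$.
2. $p\le p'Ry$ implies $pRy$; $xRq\le q'$ implies $xRq'$; and $pRcRq$ implies $pRq$.

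Write $x\prec y$ if $x<y$ or $xRy$. The simplices of $S$ are the sequences with $x_i\prec x_j$ for all $i<j$. All its links are posets. It is *tidy* if every vertex of $P$ is regular, and *reduced* if moreover every vertex of $C$ is critical.

A weighted path of $S$ passes through successive *layers*. Each layer is a weighted chain of $P$ containing a vertex of weight $1$. A marked vertex may stand between two layers or at an end. The only other condition is that consecutive vertices be related by $\prec$.

Let $P^\uparrow$ be $P\sqcup C$ with $p<c$ when $pRc$. Let $P^\downarrow$ be $P\sqcup C$ with $c<p$ when $cRp$. Put
$$P^x=\{q\in P: xRq\},\qquad D_q=\{x\in P^\uparrow:xRq\},\qquad I(x,y)=\{q\in P:xRqRy\}.$$
If $S$ is tidy, every $D_q$ is contractible. Indeed, by induction on $q$ and Quillen's Theorem A [15], it is equivalent to the lower link $D_q\cup P_{<q}$. The dual statement also holds. In particular, every unmarked vertex has an $R$-predecessor and an $R$-successor.

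Consider the paths from $u$ to $v$ with $d\geq1$ layers strictly between them. Lower to $0$ the weights of the inner marked vertices and of the other vertices in the layers of $u$ and $v$. This deforms the space of such paths onto
$$W_d(u,v)=\{(x_1,\dots,x_d)\in|P|^d:\ uR\min x_1,\ \ \max x_i\,R\min x_{i+1},\ \ \max x_d\,Rv\},$$
where $\min$ and $\max$ refer to supports. For $d=0$ the space is contractible if $u\prec v$, and empty otherwise.

The space $W_d$ is a subcomplex of a product. The projection forgetting one coordinate has a constant fibre $|I(x,y)|$ over each open cell. By induction on cells, the homotopy type is unchanged if these fibres are replaced by equivalent subcomplexes, or collapsed when contractible.

**Lemma III.4.** *Let $z\in P$ be regular. Suppose that, in every $I=I(x,y)$ containing $z$, either $I_{<z}$ or $I_{>z}$ is contractible. Then $S-z\subset S$ is universal, and induces equivalences on path spaces and links.*

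*Proof.* Each $I-z\subset I$ is an equivalence. Remove $z$ from one coordinate of $W_d$ at a time, and apply Lemma III.2. ∎

## 4. Maps of presentations

A *map* $\phi:S\to S'$ of tidy presentations sends $P$ to $P'$ and $C$ to $C'$, preserves $\preceq$, and is not constant on any cycle of $\prec$. It need not preserve phases. It is *strict* if it preserves $\prec$, and it then induces a map of flows.

**Proposition III.5.** *There is a functor $\phi\mapsto[\phi]$ to* **Dih** *extending $\mathfrak c$ on strict maps. One has $[\phi]=[\psi]$ under the following conditions:*

1. *$\phi=\psi$ on $C$, and $\phi(a)\preceq\psi(b)$ whenever $a\preceq b$;*
2. *the edges $a\prec b$ with $\psi(a)\not\preceq\phi(b)$ form no cycle.*

*Proof.* First let $\phi,\psi$ be strict and differ only at $a\in P$, with $\phi(a)\prec\psi(a)$. Replace an occurrence of $a$ with weight $w$ by $\phi(a),\psi(a)$, with weights $w\min(1,2-2s)$ and $w\min(1,2s)$. This is an S-homotopy on the restriction of $\mathfrak c(S)$ to the states other than $a$. By Lemma III.2 the two maps agree in **Dih**.

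Let $S'_m$ be the presentation on $P'\times\{0,\dots,m\}$, ordered lexicographically, with $R$ pulled back. Insert $(p,j)$ just above $(p,j-1)$, in order of increasing $j$. Its lower link has a top, and its upper link is the previous upper link of $(p,j-1)$. Lemma III.4 applies. So $S'_m$ is tidy and $S'=S'_0\subset S'_m$ is universal.

Given $\phi$, choose $h:P\to\{0,\dots,m\}$ strictly increasing along the collapsed edges. Then $(\phi,h):S\to S'_m$ is strict. Define $[\phi]$ by composing it with the inverse of $S'\subset S'_m$.

This does not depend on $h$. For another choice $h'$ and large $M$, change $h$ into $h'+M$ one vertex at a time, in decreasing order of $h$. Do the same for $h'$. The first paragraph applies at each step.

For functoriality, let $(\phi',h')$ lift $\phi':S'\to S''$. The strict map $(p,j)\mapsto(\phi'(p),(m+1)h'(p)+j)$ on $S'_m$ restricts to a lift of $\phi'$. Its composite with $(\phi,h)$ is a lift of $\phi'\phi$.

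Under (1) and (2), change $\phi$ into $\psi$ one vertex at a time, treating $b$ before $a$ for every edge in (2). The intermediate functions preserve $\preceq$. They collapse no cycle, because a change at one vertex preserves the total advance of phase around a cycle.

Two consecutive functions differ at a single vertex, so the edges collapsed by one or the other still form no cycle. They can be lifted with the same $h$, and the first paragraph applies. ∎

## 5. Splittings

**Definition III.6.** Let $S$ be tidy. An *insertion* consists of a finite poset $Q$, a monotone map $\rho:Q\to P$, and up-sets $Q^x\subset\rho^{-1}(P^x)$ which decrease with $x\in P^\uparrow$. For each $z\in Q$, the poset $\{x\in P^\uparrow:z\in Q^x\}$ must be contractible. The insertion is an *in-splitting* if $Q^x\cap\rho^{-1}(P_{\le q})$ is contractible for all $q\in P^x$.

Extend $\rho$ by the identity on $P\sqcup C$, and pull back phases. Let $Z$ be the presentation on $Q\sqcup P$ with $z<q$ when $\rho(z)\le q$. In $Z$, the relation $xRy$ means $y\in Q^{\rho(x)}$ if $y\in Q$, and $\rho(x)Ry$ otherwise. Erasing $P$ from $Z$ gives a presentation $S_Q$.

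**Proposition III.7.** *For an insertion, $Z$ is tidy, and $S\subset Z$ is universal and induces equivalences on path spaces. For an in-splitting, $S_Q$ is tidy and $[\rho]:S_Q\to S$ is invertible. If $S$ is reduced, so is $S_Q$.*

*Proof.* Insert the elements $z\in Q$ in increasing order. At each step $\rho(z)$ is the bottom of the upper link of $z$, and of every $I(x,y)_{>z}$ with $z\in I(x,y)$.

The set $D_z$ retracts by $\rho$ onto $\{x:z\in Q^x\}$, so it is contractible. The same holds for $z'<z$. Theorem A then shows that the lower link of $z$ is contractible. Lemma III.4 gives the first assertion.

Now erase the elements $q\in P$ in increasing order. At each step $I(x,y)_{<q}=Q^{\rho(x)}\cap\rho^{-1}(P_{\le q})$, so Lemma III.4 applies again. Finally, $\rho:Z\to S$ is a retraction of an inclusion which is invertible in **Dih**. ∎

Three in-splittings are needed.

**Past blocks.** Take $Q=\{(x,q):xRq\}\subset P^\uparrow\times P$, with $\rho(x,q)=q$ and $Q^x=\{(x',q):x\le x'\}$. The poset in the first condition has a top. The poset in the second is contracted by $(x',q')\ge(x,q')\le(x,q)$.

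The resulting presentation is *normal*: the sets $P^c$ for $c\in C$ are disjoint, and $pRq$ with $p\in P$ and $q\in P^c$ implies $pRc$. Reversing time defines *future blocks*, with vertices $(p,x)\in P\times P^\downarrow$.

**Subdivisions.** Let $Q$ be the face poset of an iterated barycentric subdivision of $|P|$. Let $\rho(\tau)$ be the largest vertex of the carrier of $\tau$, and let $Q^x$ consist of the simplices meeting $|P^x|$.

The first poset is $D_p$, where $p$ is the largest of the elements $\min v$, for $v$ a vertex of $\tau$. Intersection with $|P^x|$ retracts the second poset onto the face poset of the subdivided cone $|P^x\cap P_{\le q}|$.

**Prisms.** Take $Q=P\times\{0<1\}$, the projection $\rho$, and $Q^x=\rho^{-1}(P^x)$. Both conditions are immediate.

The *double* of $S$ has period $2n$. It replaces each phase by two consecutive copies of it, with $(p,0)R(q,1)$ when $p\le q$. The old relation enters the first copy and leaves the second.

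**Lemma III.8.** *The double of a reduced presentation is reduced, and its projection to $S$ is invertible in* **Dih**.

*Proof.* The projection factors through a strict map to the prism, bijective on vertices. We show that this map is a weak equivalence.

In the models $W_d$, the prism only adds interval factors to the path spaces of $S$. In the double, each extra coordinate ranges over a poset $\{q:x\le qRy\}$ or $\{q:xRq\le y\}$. These are contractible if $xRy$, and empty otherwise. Forgetting the extra coordinates therefore gives an equivalence with the path space of $S$. The two comparisons agree up to a linear homotopy.

For paths within one doubled layer, both spaces are contractible or both are empty. Conclude by Proposition III.7. ∎

## 6. Existence of a presentation

**Theorem III.9.** *Every finite globular complex $X$ with a clock is isomorphic in* **Dih** *to a reduced presentation.*

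*Proof.* The length of a cell equals the length of its boundary paths. These are finitely many homogeneous linear equations with integer coefficients. The clock gives a positive solution, so there is one in positive multiples of $8$.

We construct, cell by cell, a tidy presentation $S$ of period $8$ with $C=X^0$ in phase $0$, and a universal map $cat(X)\to\mathfrak c(S)$. This map fixes $X^0$ and takes paths of length $d$ to paths with $d$ layers. Start with $P=\varnothing$.

Let the next cell go from $u$ to $v$ and have length $d$. Its attaching map gives $e:\mathbf S^{k-1}\to W_d(u,v)$. By simplicial approximation, we may suppose that $e$ comes from a monotone map from a finite poset $A$ to the face poset of $W_d$. Taking maxima gives monotone maps $p_i:A\to P$ with $uRp_1(a)R\cdots Rp_d(a)Rv$.

For $i=1,\dots,d$ in turn, insert a copy $A\times\{i\}$ of $A$. Take $\rho=p_i$ and $Q^x=\{a:x\le(a,i-1)\}$, where $(a,0)$ means $u$. Proposition III.7 gives a tidy presentation $S_1\supset S$.

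Let $\Theta$ be the complex with layers $A\times\{i\}$ between two distinct vertices $u$ and $v$, consecutive layers being related by the order of $A$. It maps to $S_1$. Forgetting coordinates shows that its path spaces are equivalent to those of the poset
$$\bar\Theta=u\star(A\times\{1<\dots<d\})\star v,$$
with one exception. The space of paths from $u$ to $v$ is equivalent to $|A|$, through the last coordinate.

The map from this space to $W_d(u,v)$ is homotopic to $e$, because $(p_1(y_1),\dots,p_d(y_d))$ and $e(y_d)$ lie in the cell assigned to $\max y_d$. So, up to weak equivalence, attaching the new cell to $\mathfrak c(S_1)$ is the pushout along $\Theta\subset\bar\Theta$.

Add a top $o$ to $A$, and define $\Theta^+$ and $\bar\Theta^+$ in the same way. Then $\bar\Theta\subset\bar\Theta^+$ is a generating subdivision, and $\Theta^+\subset\bar\Theta^+$ is a weak equivalence. We obtain a universal map into $\mathfrak c(S_1\cup_\Theta\Theta^+)$. The unmarked vertices are regular by Lemma II.2.

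Complete the stars of $u$ and $v$. This adds the relations $pR(o,1)$ for $pRu$ and $(o,d)Rq$ for $vRq$, with their simplices. The result is a presentation, and the induction is complete.

Finally, erase the regular vertices of $C$. Their stars are joins, so Proposition III.1 and Lemma II.2 apply. ∎

## 7. Conclusion

By Theorems II.5 and III.9, it remains to prove the Main Theorem for reduced presentations.

# Part IV. Comparing morphisms of execution spaces and maps of presentations

## 1. Introduction

All presentations are now reduced. Section 3 constructs refinements in which a vertex almost determines the path through it. Section 4 uses them to approximate morphisms.

## 2. The morphism induced by a map

Give $S^{gl}$ a clock in $\mathbb R/n\mathbb Z$ for which marked vertices occur at integer times and layer $j$ lies in $[j,j+1]$. A point of $E(S)=E(S^{gl})$ is then a pair $(w,t)$ of a complete weighted path and a time, up to simultaneous translation by $n\mathbb Z$.

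Two morphisms into $E(S)$ are *close* if their values at each point can be written $(w,t)$ and $(w',t')$ with three properties: $|t-t'|\le3$, the paths $w,w'$ have the same ends, and $\max(w,w')$ is a weighted path.

**Lemma IV.1.** *Close morphisms are homotopic.*

*Proof.* The alignment is unique since $n\ge8$. Interpolate the times linearly, and use the weights $\max\bigl(\min(1,2-2s)\,w,\ \min(1,2s)\,w'\bigr)$. ∎

Divide $[j,j+1)$ among the vertices $p$ of layer $j$, in their order and proportionally to $(w_p-\frac12)_+$. The interval given to $p$, possibly of length zero, is its *step*. Let $\mu(w,t)$ be the vertex whose step contains $t$.

For a map $\phi$, let $\phi w$ be the image of $w$, where consecutive equal vertices are merged and given their largest weight. Send the union of their steps affinely onto the step of their image. These two intervals degenerate simultaneously. So we obtain a morphism $\phi_*:E(S)\to E(S')$, and
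$$\mu\circ\phi_*=\phi\circ\mu.\tag{1}$$
Lemma IV.1 gives $(\phi\psi)_*\simeq\phi_*\psi_*$.

**Lemma IV.2.** *If $[\phi]$ is invertible, then $\phi_*$ is a homotopy equivalence.*

*Proof.* If $\phi$ is strict, lift $\mathfrak c(\phi)$ to a morphism of globular complexes. Its time change matches the vertices of weight $1$, so it induces a morphism close to $\phi_*$. Apply Theorem II.5.

In general, $\phi$ is a strict map to $S'_m$ followed by a retraction of the universal strict inclusion $S'\subset S'_m$. ∎

## 3. Shadowing

A continuous function of a complete path and a distinguished layer is *local* if it is unchanged when the path is prolonged by concatenation.

**Proposition IV.3.** *Let $S$ be normal, let $F$ be a local function with values in a metric space, and let $\eta>0$. There are a phase-preserving map $\rho:B\to S$ with $[\rho]$ invertible, and a time-preserving morphism $\pi:E(B)\to E(S)$, such that:*

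1. *for every complete path $m$, the paths $\pi m$ and $\rho m$ have the same ends and their maximum is a path, so that $\pi\simeq\rho_*$;*
2. *if the distinguished layers of $m$ and $m'$ share a vertex, then $F(\pi m)$ and $F(\pi m')$ are within $\eta$.*

*Proof.* **The morphism $\pi$.** We may suppose $P\neq\varnothing$. Put $r=1/(8\,\#P)$ and $G=\bigcup_c P^c$. For $x\in|P|$, let $g(x)$ be the sum of its barycentric coordinates in $G$. Its support meets at most one $P^c$.

Give $p$ the weight $(x_p-r)_+$, multiplied by $(1-2g(x))_+$ if $p\notin G$. These weights are not all zero, and we rescale them to have maximum $1$. Put the relevant $c$ in front, with weight $\min(1,(4g(x)-2)_+)$. Call the result $\kappa(x)$.

Let $S_Q$ be a subdivision of mesh $\varepsilon<r$ in the $\ell^1$ metric. A layer of a path of $S_Q$, with its weights normalized, is a point of $|Q|=|P|$. This point lies in the largest simplex of the layer. Define $\pi$ by applying $\kappa$ to each layer, keeping the ends and the time.

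If $x\in\tau$, every unmarked vertex of $\kappa(x)$ belongs to the support of every point of $\tau$. If $\sigma R\tau$, some point of $\tau$ lies in $|P^{\rho(\sigma)}|$. Hence all vertices in consecutive layers of $\pi m$ and $\rho m$ are related by $R$.

Suppose that $c$ occurs in either path. Then $g>\frac12$ at the point given by the following layer. So that layer lies in $P^c$ in both paths, and by normality the preceding layers are related to $c$.

Finally, if $cR\tau$, then $\kappa$ gives $c$ weight $1$ on all of $\tau$. So $\pi$ respects concatenation. It is therefore a morphism satisfying (1).

**Blocks.** Let $B$ be obtained from $S_Q$ by $k$ past blocks and $k$ future blocks, and let $\lambda:B\to S_Q$ be the projection. Compose $\pi$ with the time-preserving morphism given by $\lambda$.

A *walk* is a sequence with $a_iRa_{i+1}$ whose marked terms are exactly its finite ends. We attach to each unmarked $a\in B$ a walk $z^a$ of $S_Q$ with $z^a_0=\lambda(a)$, having the following property. For every walk $(a_i)$ with $a_0=a$, and every $|i|\le k$ for which $z_i^a$ is defined, $a_i$ is defined and
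$$\lambda(a_i)\le z^a_i\ \text{ in }Q^\uparrow\ \ (i\le0),\qquad z_i^a\le\lambda(a_i)\ \text{ in }Q^\downarrow\ \ (i\ge0).\tag{2}$$

Start from arbitrary walks, for which (2) holds at $i=0$. Each past block extends the range by one to the left, as follows. For $a=(x,q)$, take $z^q$ at the indices $i\ge0$. At negative indices take $z^x$ shifted by one, or just $x$ if $x$ is marked.

A walk through $a$ projects to a walk $(q_i)$ with $q_0=q$ and $q_{-1}\le x$. If $x$ is unmarked, replacing $q_{-1}$ by $x$ still gives a walk. The induction hypothesis for $x$ and $q$ yields (2). Future blocks are dual.

Now let $m,m'$ contain $a$ in layer $0$, and choose walks through $a$ in their supports. Let $|i|\le k$. If $z^a_i$ is unmarked, (2) shows that the points of $|P|$ given by their $i$-th layers are within $3\varepsilon$.

If $z^a_i=c$ is marked, then each path either stops there at $c$ or has its following layer within $2\varepsilon$ of $|P^c|$. So $\pi m$ and $\pi m'$ both contain $c$ with weight $1$ at that place. Cut them there, which does not change $F$.

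The cut paths are arbitrarily near in $E(S)$ when $k$ is large and $\varepsilon$ is small. Uniform continuity of $F$ proves the second assertion. ∎

## 4. Approximation

**Theorem IV.4.** *Let $S$ be normal, and let $f_s:E(S)\to E(S')$, $s\in[0,1]$, be a homotopy. There are maps $\rho:A\to S$ and $\chi_s:A\to S'$, with $[\rho]$ invertible, such that:*

1. *$[\chi_s]$ does not depend on $s$;*
2. *$(\chi_s)_*\simeq f_s\rho_*$;*
3. *if $f_s=\phi_*$ for a map $\phi$, then $[\chi_s]=[\phi\rho]$.*

*Proof.* **Choice of $A$.** All choices below are made for the $f_s$ and, at the same time, for the identity of $E(S)$. By compactness there are a power $N$ of $2$ and a number $\delta>0$ such that a time interval of length $1/(2N)$ always goes to one of length between $\delta$ and $1/8$.

For a path with distinguished layer $j$, and for $0\le i<N$, let $(w,t)$ be the image by $f_s$ of its instant $j+(i+\frac12)/N$. Record $t$ modulo the period of $S'$. Record also the weights of each layer of $w$, multiplied by $(\delta-\mathrm{dist})_+$, where $\mathrm{dist}$ is the distance from $t$ to that layer.

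Taken for all $s$ and $i$, these data form a local function $F$, because the image of any cut is at distance at least $\delta$ from $t$. Take $B$ and $\pi$ from Proposition IV.3.

Let $A$ be obtained from $B$ by repeated doubling, with unmarked vertices $\alpha=(a,i)$ for $0\le i<N$. Let $\rho:A\to S$ be the projection. For a complete path $m$ of $B$ containing $a$ in layer $j$, write
$$f_s\pi\bigl(m,\ j+(i+\tfrac12)/N\bigr)=(w_s(m),t_s(m,\alpha)).$$
Let $\mu_s(m,\alpha)$ be the value of $\mu$ at this point. If $\eta$ and $|s-s'|$ are small enough, the following holds.

> $(*)$ If $m$ contains $a$ and $m'$ contains $a'\le a$, then $\mu_{s'}(m',(a',i))$ occurs in $w_s(m)$, with its step within $\delta/2$ of $t_s(m,(a,i))$.

Indeed, compare $m$ and $m'$ with a path containing both $a'$ and $a$. The recorded times are close, and so are the weights in the relevant layer. The vertex in question has weight greater than $\frac12$ in $w_{s'}(m')$, and the ends of steps depend continuously on the weights.

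**Construction of the maps.** Let $J\subset[0,1]$ be a sufficiently short interval, possibly a point. Let $M_J(a,i)$ be the set of all $\mu_s(m',(a',i))$ with $s\in J$, $a'\le a$ and $m'$ containing $a'$. By $(*)$, this set lies in two consecutive layers of one path, so it is totally ordered by $\prec$. Let $\chi_J(a,i)$ be its last element. On marked vertices put $\chi_J=f_s$, which does not depend on $s$.

We check that $\chi_J$ is a map.

- If $\alpha\le\beta$, then $M_J(\alpha)\subset M_J(\beta)$.
- If $\alpha R\beta$ are unmarked, use one path $m$ for both. Their times differ by at least $2\delta$ and at most $1/4$. By $(*)$, every element of $M_J(\alpha)$ is $\preceq$ every element of $M_J(\beta)$.
- If $\alpha Rc$, use a path ending at $c$. Then $M_J(\alpha)$ lies in the last layer of $w_s(m)$, so it is related to $f_s(c)$. The case $cR\alpha$ is dual.
- A cycle of $A$ gives a periodic path of $B$, along which the image time tends to infinity. So it is not collapsed.

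Put $\chi_s=\chi_{\{s\}}$. For $s\in J$, Proposition III.5 applies to $\chi_s$ and $\chi_J$. The only edges that can occur in its second condition are order relations $\alpha<\beta$, and these form no cycle. Thus $[\chi_s]=[\chi_J]$, which proves (1).

**Proof of (2).** Let $q:E(A)\to E(B)$ project the path and divide time by $N$. By Lemma IV.1, $\pi q\simeq\rho_*$.

Let $\tilde m$ be a complete path of $A$ projecting to $m$. By $(*)$, every unmarked vertex of $\chi_s\tilde m$ occurs in $w_s(m)$. So does every marked vertex, since $\pi$ gives weight $1$ to the marked vertices of $m$. The two paths have the same ends, and their marked instants differ by less than $2$. Hence $(\chi_s)_*$ is close to $f_s\pi q$.

**Proof of (3).** Let $\chi:A\to S$ be the map constructed from the identity. If $f_s=\phi_*$, formula (1) gives $\chi_s=\phi\chi$. So it suffices to prove $[\chi]=[\rho]$.

By the definition of $\kappa$, if a layer of $m'$ contains $a'$, all vertices in that layer of $\pi m'$ are at most $\rho(a')$. Hence $\chi(\alpha)\le\rho(\alpha)$.

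If $\alpha R\beta$ come from different layers of $B$, then $\rho(\alpha)R\chi(\beta)$, by $(*)$ and the first assertion of Proposition IV.3. The edges in the second condition of Proposition III.5 therefore lie over single layers of $B$, and they form no cycle. So $[\chi]=[\rho]$. ∎

## 5. The end of the proof

Precomposing with a past block makes the source normal. Theorem IV.4 thus has two consequences for all reduced presentations.

(i) Every morphism $f$ satisfies $f\rho_*\simeq\chi_*$ for some maps $\chi$ and $\rho$ with $[\rho]$ invertible.

(ii) If $\phi_*\simeq\psi_*$, then $[\phi]=[\psi]$.

*Proof of the Main Theorem.* Let $f:E(S)\to E(S')$ be a homotopy equivalence, and choose $\chi,\rho$ as in (i). By Lemma IV.2, $\chi_*$ is a homotopy equivalence.

Apply (i) to a homotopy inverse of $\chi_*$. This gives maps $\psi$ and $\rho'$ with $(\chi\psi)_*\simeq\rho'_*$ and $[\rho']$ invertible. By (ii), $[\chi][\psi]$ is invertible. In particular, $[\psi]$ has a left inverse.

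Since $\psi_*$ is again a homotopy equivalence, the same argument gives $[\psi]$ a right inverse. Thus $[\psi]$ and $[\chi]$ are invertible, and $[\chi][\rho]^{-1}$ is an isomorphism from $\mathfrak c(S)$ to $\mathfrak c(S')$. ∎

# Part V. Application: symbolic dynamics and cubical subdivision

## 1. Introduction

The flows of this part have no critical state. They are distinguished by their periodic paths, which morphisms of execution spaces preserve.

## 2. Shifts of finite type

Let $\Gamma$ be a finite strongly connected directed graph with at least one edge, which is not a cycle. Cut each edge into eight, and let $V_j$, for $j\in\mathbb Z/8$, be the set of vertices in position $j$.

Define a presentation $S_\Gamma$ with $C=\varnothing$, whose part of phase $j$ is $\bot_j\star V_j\star\top_j$. For consecutive phases, put $xRy$ if $x=\bot$, or $y=\top$, or $xy$ is an edge. Every lower link has a bottom and every upper link has a top, so no state is critical.

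**Theorem V.1.** *The flows $\mathfrak c(S_\Gamma)$ and $\mathfrak c(S_{\Gamma'})$ are isomorphic in* **Dih** *if and only if the two-sided edge shifts of $\Gamma$ and $\Gamma'$ are conjugate.*

*Proof.* By Williams's decomposition theorem, graphs with conjugate edge shifts are related by in-splittings, out-splittings and their inverses [12, Theorem 7.1.2]. A splitting of $\Gamma$ is a composite of eight splittings of the subdivided graph, one for each phase.

Each of these is a splitting of presentations, or the time reverse of one. Indeed, every poset in Definition III.6 is then a point or has a top or a bottom. Apply Proposition III.7.

Conversely, Theorem II.5 gives a homotopy equivalence $f$ of execution spaces. The clock makes $E(S_\Gamma)$ a bundle over the circle, whose fibre is a space of sequences $(x_j)$ in $|P|$. This fibre is contractible: replace $x_j$ by $(1-\lambda_j)x_j+\lambda_j\top_j$, where $\lambda_j=\min(1,(j-s)_+)$, and let $s$ go from $+\infty$ to $-\infty$.

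So both clocks are homotopy equivalences. As $f$ preserves the direction of periodic orbits, it has degree $1$. The difference of the two clocks therefore lifts to a real function. Sliding $f$ along orbits by this function makes it preserve the clock, hence commute with time translation. Do the same for its homotopy inverse.

If $\top$ occurs in a layer, all later layers equal $\top$, and dually for $\bot$. The closure of the periodic paths therefore has three components: two circles and the suspension of the edge shift. The path components of this closure are the orbits, so homotopies fix each of its orbits.

It follows that $f$ is a bijection on these orbits, and a bijection from each orbit onto its image. It restricts to a clock-preserving homeomorphism of the two suspensions. At clock value $0$ this is a conjugacy. ∎

## 3. Cubical subdivision

The flow of a precubical set is $\mathfrak c$ applied to its standard triangulation. Gaucher raises the case of cubical subdivisions in [8]. In [9] he announces that barycentric subdivisions are dihomotopy equivalences in the sense of [5]. Order-reflecting generators do not suffice for this.

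**Theorem V.2.** *The directed cylinder, obtained from one square by identifying two opposite edges, is not isomorphic in* **Dih** *to its subdivision into four squares.*

*Proof.* The coordinate along the axis of the cylinder does not decrease from one vertex of a path to the next. It is therefore constant on a periodic path. So the execution space of the cylinder has exactly two periodic orbits, and that of its subdivision has exactly three.

These orbits are disjoint and closed, so a homotopy of morphisms cannot move one to another. A homotopy equivalence would give a bijection between them. Apply Theorem II.5. ∎

## 4. Conclusion

The dihomotopy type of a finite automaton is determined by its critical states, the paths between them, and the dynamics of its infinite executions, assembled in $E(X)$. Theorem V.1 shows that the dynamics cannot be omitted. Whether the Main Theorem extends to finite complexes without a clock is left open.
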